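\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Solutions of loop equations are matrix integrals: a short proof.}

\bigskip
\textbf{Abstract:}
\end{center}

Let $V$ be a complex polynomial of degree $d+1\geq2$. Eynard's theorem states that
integration against $\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^Ne^{-V(x_i)}dx_i$ identifies the
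homology space of integration domains with the space of solutions of the loop equations.
We give a short, self-contained proof. The eigenvalues are placed on $d+1$ rays, which the
map $x\mapsto x^{d+1}$ folds onto one half-line. There the weight decays exponentially, so
the moments determine the integrand at each point, and with it the domain. The Vandermonde
factor need not be removed, and the case $N=1$ is not assumed.

\section{Introduction}

We begin by recalling the question and what is known about it.

\subsection{Random matrices and loop equations}

The eigenvalues $X=\operatorname{diag}(x_1,\dots,x_N)$ of a Hermitian matrix $M$ with weight
$e^{-\Tr V(M)}$ are distributed, up to normalization \cite{Mehta}, according to $W(X)dX$,
where $dX=dx_1\cdots dx_N$ and
\begin{equation}
W(X)=\Delta(X)^2\,e^{-\Tr V(X)},\qquad \Delta(X)=\prod_{i<j}(x_i-x_j).
\end{equation}
Integration by parts produces linear relations between the moments of this measure, the loop
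equations \cite{Migdal}. The simplest one is $\EE(\Tr V'(X))=0$.

These relations survive when each $x_i$ runs over a complex arc at whose ends $e^{-V}$
decays. This corresponds to normal matrices with eigenvalues on the arcs \cite{FR,EKR}. The
main theorem of Eynard's article \cite[Theorem 2.3]{Eyn}, see also
\cite[Section 4.1.2]{EKR}, is the converse: each solution of the loop equations comes from
exactly one symmetric linear combination of products of arcs.

For $N=1$ this is the integral representation of semi-classical moment functionals, see
\cite{MR,Ber}, and \cite{SS} for a related result. Bourgade and Huang \cite{BH} treat a
different uniqueness problem for loop equations, in the local limits $N\to\infty$.

\subsection{The known proof and its simplification}

The proof in \cite{Eyn} shows that the map from domains to moments is injective, and then
counts dimensions. We keep this plan and shorten both parts.

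\begin{itemize}
\item Injectivity is the substantial part, and takes three steps in \cite{Eyn}. An ideal
stable under differentiation is used to remove $\Delta^2$. Injectivity for $N=1$ is then
quoted from \cite{Ber}. Finally, a dual basis of one-variable polynomials leads back to $N$
variables. We replace all three steps, including the quoted theorem, by one direct argument
(Section \ref{secmoments}).

\item The count in \cite{Eyn} needs a basis of products of at most $N$ power sums,
established by a separate induction on $N$. We lower the degree of monomials instead, and
need no such basis (Section \ref{secmain}).
\end{itemize}

Besides elementary complex analysis, we use two textbook facts: a finite complex measure on
$\RR^N$ with zero Fourier transform is zero, and the power sums generate the algebra of
symmetric polynomials.

Several ingredients are borrowed. The rays, the symmetrization of test polynomials and the
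recursion on the degree all appear in \cite{Eyn}. The substitution and averaging in
Lemma \ref{lemred} come from its Appendix A. The first version of \cite{Eyn}, cited here from
memory, also isolated a domain with interpolating polynomials, through saddle point
asymptotics of high moments. Folding a star by a power of $x$ is familiar from orthogonal
polynomials and moment problems on radial rays \cite{Mil,Zag}, and Lemma \ref{lemmom} is the
classical determinacy argument for exponential tails \cite[Section 30]{Bil}. Our contribution
is to notice that these last two ideas give injectivity at once, for every $N$.

\section{Loop equations and measures on rays}

\subsection{Arcs and rays}

Fix $N\geq1$ and $d\geq1$, put $r=d+1$, and let
\begin{equation}
V(x)=\sum_{k=1}^{r}\frac{t_k}{k}x^k,\qquad t_k\in\CC,\quad t_r\neq0 .
\end{equation}
A piecewise $C^1$ arc from $\infty$ to $\infty$ is \emph{admissible} if $x^ke^{-V(x)}$ is
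bounded on it for each $k\geq0$. The homology space $H_1$ consists of the complex linear
combinations of admissible arcs, up to homotopy, with concatenation identified with addition.

Let $\zeta_0,\dots,\zeta_d$ be the roots of $t_r\zeta^r=1$, and let $R_a=\zeta_a\RR_+$ be
oriented away from $0$. At the point $x=\zeta_au$ of any of these rays,
\begin{equation}\label{eqfold}
t_rx^r=u^r,\qquad\text{and}\qquad V(x)=\frac{u^r}{r}+O(u^{r-1})\quad(u\to+\infty).
\end{equation}

\begin{proposition}\label{propH1}
The arcs $\gamma_a=R_a-R_0$, $1\leq a\leq d$, form a basis of $H_1$.
\end{proposition}

This is the usual description of $H_1$ \cite{FR,Eyn}. The contour deformation behind it is
recalled in Appendix \ref{apparcs}. From now on we regard $H_1$ as the space of formal sums
$\sum_ac_aR_a$ with $\sum_ac_a=0$, and compute all integrals on the rays.

\subsection{Integration domains}

The space $H_N$ of integration domains is the space of symmetric tensors in
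$H_1^{\otimes N}$. Thus
\begin{equation}\label{eqdimH}
\dim H_N=\binom{N+d-1}{N}.
\end{equation}
Each $\Gamma\in H_N$ has a unique expansion
\begin{equation}
\Gamma=\sum_{a\in\{0,\dots,d\}^N}c_a\,R_{a_1}\times\dots\times R_{a_N},
\end{equation}
and $c_a$ is symmetric in $a_1,\dots,a_N$. For $u\in\RR_+^N$ write
$\zeta_au=(\zeta_{a_1}u_1,\dots,\zeta_{a_N}u_N)$. Parametrizing the rays gives, for any
polynomial $q\in\CC[x_1,\dots,x_N]$,
\begin{equation}\label{eqF}
\int_\Gamma q\,W\,dX=\int_{\RR_+^N}F_q(u)\,du,
\qquad
F_q(u)=\sum_ac_a\,\zeta_{a_1}\cdots\zeta_{a_N}\,q(\zeta_au)\,W(\zeta_au).
\end{equation}
By \eqref{eqfold}, each term of $F_q$ is $O\big(e^{-\frac1{2r}\sum_iu_i^r}\big)$, so the
integrals converge absolutely.

\subsection{Moments determine the domain}\label{secmoments}

Let $\PP_N$ be the space of symmetric polynomials in $x_1,\dots,x_N$, and let $\sym q\in\PP_N$
be the average of a polynomial $q$ over all permutations of the variables.

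\begin{definition}
The moment map is the linear map $\EE:H_N\to\PP_N^*$, $\Gamma\mapsto\EE_\Gamma$, where
\begin{equation}
\EE_\Gamma(p)=\int_\Gamma p\,W\,dX .
\end{equation}
\end{definition}

\begin{lemma}\label{lemmom}
Let $F:\RR_+^N\to\CC$ be continuous and $O\big(e^{-\epsilon\sum_ju_j^r}\big)$ for some
$\epsilon>0$. If $\int F(u)\prod_ju_j^{rk_j}\,du=0$ for all integers $k_1,\dots,k_N\geq0$,
then $F=0$.
\end{lemma}

\begin{proof}
The function $\phi(s)=\int e^{\mathrm i\sum_js_ju_j^r}F(u)\,du$ is holomorphic on the
connected domain $\{s\in\CC^N:\max_j|\Im s_j|<\epsilon\}$. Its Taylor series at $0$ vanishes by
hypothesis, so $\phi=0$. On $\RR^N$, $\phi$ is the Fourier transform of the image of the
measure $F\,du$ under the homeomorphism $u\mapsto(u_1^r,\dots,u_N^r)$ of $\RR_+^N$. Hence
$F\,du=0$, and $F=0$ by continuity.
\end{proof}

\begin{theorem}[Injectivity]\label{thinj}
If $\Gamma\in H_N$ and $\EE_\Gamma=0$, then $\Gamma=0$.
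\end{theorem}

\begin{proof}
Since $\Gamma$ and $W$ are symmetric, $\int_\Gamma q\,W\,dX=\EE_\Gamma(\sym q)=0$ for every
polynomial $q$. Apply this to $q\prod_j(t_rx_j^r)^{k_j}$. By \eqref{eqfold} the extra factor
equals $\prod_ju_j^{rk_j}$ on every product of rays, so \eqref{eqF} gives
\begin{equation}
\int_{\RR_+^N}F_q(u)\prod_ju_j^{rk_j}\,du=0\qquad\text{for all }k_1,\dots,k_N\geq0.
\end{equation}
By Lemma \ref{lemmom}, $F_q(u)=0$ for every $q$ and every $u$.

Take $u=(1,2,\dots,N)$. The $r^N$ points $\zeta_au$ are distinct. Given $a$, we may therefore
choose a polynomial $q$ equal to $1$ at $\zeta_au$ and to $0$ at the other points. Then
\begin{equation}
0=F_q(u)=c_a\,\zeta_{a_1}\cdots\zeta_{a_N}\,W(\zeta_au).
\end{equation}
The coordinates of $\zeta_au$ have distinct moduli, so $W(\zeta_au)\neq0$. Thus $c_a=0$.
\end{proof}

\subsection{Loop equations}

Let $p_k=\sum_ix_i^k$, so that $p_0=N$, and write $\partial_i=\partial/\partial x_i$.

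\begin{definition}[Loop equations]
For $k\geq0$ and $f\in\PP_N$, consider the symmetric polynomial
\begin{equation}\label{eqQ}
Q_k(f)=f\sum_{j=0}^{d}t_{j+1}\,p_{k+j}-f\sum_{j=0}^{k-1}p_j\,p_{k-1-j}
-\sum_{i=1}^Nx_i^k\,\partial_if .
\end{equation}
Let $\LL\subset\PP_N$ be the span of all the $Q_k(f)$. The solutions of the loop equations are
the elements of $\LL^\perp=\{E\in\PP_N^*\mid E(\LL)=0\}$.
\end{definition}

The polynomial called $Q_\mu$ in \cite{Eyn} is $Q_{\mu_1}(p_{\mu_2}\cdots p_{\mu_n})$. Since
products of power sums span $\PP_N$, the space $\LL$ is the same as there.

\begin{proposition}[Integrals are solutions]\label{proploop}
For every $\Gamma\in H_N$ we have $\EE_\Gamma\in\LL^\perp$.
\end{proposition}

\begin{proof}
This is the standard integration by parts. We have
\begin{equation}
\Delta^{-2}\sum_i\partial_i\big(x_i^k\Delta^2\big)
=\sum_ikx_i^{k-1}+\sum_{i\neq l}\frac{x_i^k-x_l^k}{x_i-x_l}
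=\sum_{j=0}^{k-1}p_j\,p_{k-1-j},
\end{equation}
and therefore $Q_k(f)\,W=-\sum_i\partial_i(x_i^kfW)$. On a product of arcs $\gamma_a$,
integrate the $i$-th term over $x_i$ first. The result is $0$, because $x_i^kfW$ vanishes at
both ends of the arc.
\end{proof}

\subsection{All solutions are matrix integrals}\label{secmain}

For integers $\lambda_1\geq\dots\geq\lambda_N\geq0$, let
$m_\lambda=\sym(x_1^{\lambda_1}\cdots x_N^{\lambda_N})$. These polynomials span $\PP_N$, and
$m_\lambda$ is homogeneous of degree $|\lambda|=\sum_i\lambda_i$.

\begin{lemma}\label{lemred}
The $m_\lambda$ with $\lambda_1<d$ span $\PP_N/\LL$.
\end{lemma}

\begin{proof}
By induction on the degree, it suffices to show that if $\lambda_1\geq d$, then $m_\lambda$ is
congruent modulo $\LL$ to a symmetric polynomial of degree $<|\lambda|$.

Let $g$ be the average of $x_2^{\lambda_2}\cdots x_N^{\lambda_N}$ over the permutations of
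$x_2,\dots,x_N$. It is a polynomial in the power sums of these variables, which are
$p_j-x_1^j$. Hence there is a finite expansion
\begin{equation}
x_1^{\lambda_1}g=\sum_{k\geq0}x_1^{d+k}f_k,\qquad f_k\in\PP_N,
\end{equation}
in which we may take $f_k$ homogeneous of degree $|\lambda|-d-k$. Applying $\sym$ gives
$m_\lambda=\frac1N\sum_kp_{d+k}f_k$. By \eqref{eqQ}, $Q_k(f_k)$ equals $t_r\,p_{d+k}f_k$ plus
terms of degree $<|\lambda|$. So $m_\lambda-\frac1{Nt_r}\sum_kQ_k(f_k)$ has degree
$<|\lambda|$.
\end{proof}

We can now conclude.

\begin{theorem}[Eynard]\label{thmain}
For every $N\geq1$ and every complex polynomial $V$ of degree $d+1\geq2$, the moment map is an
isomorphism from $H_N$ onto $\LL^\perp$. In particular
\begin{equation}
\dim\LL^\perp=\dim H_N=\frac{(N+d-1)!}{N!\,(d-1)!}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thinj} and Proposition \ref{proploop}, $\EE$ embeds $H_N$ in
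$\LL^\perp=(\PP_N/\LL)^*$. There are $\binom{N+d-1}{N}$ sequences
$d>\lambda_1\geq\dots\geq\lambda_N\geq0$, so Lemma \ref{lemred} and \eqref{eqdimH} give
$\dim\LL^\perp\leq\dim H_N$. The embedding is therefore onto.
\end{proof}

\section{Conclusion}

A solution of the loop equations is fixed by its values on the $m_\lambda$ with
$\lambda_1<d$. These values can be chosen freely, and each choice is realized by exactly one
integration domain.

The proof of injectivity used only that $W$ is symmetric and continuous, decays like
$e^{-\epsilon\sum_i|x_i|^r}$ on the rays, and has no zeros outside the diagonals. It used
neither a differential equation for $W$ nor the fact that $\Delta^2$ is a polynomial. It did
use that all arcs can be moved onto a single star. We have not treated the extensions of the
main theorem to rational potentials and to several matrices, for which we refer to \cite{Eyn}.

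\appendix
\section{Proof of Proposition \ref{propH1}}\label{apparcs}

Let $B=\{x\mid t_rx^r\leq0\}$ be the union of the $r$ rays lying halfway between consecutive
$R_a$. On $B$ the function $\Re V$ is bounded above. Choose $C$ larger than all values of
$\Re V$ on $B$ and at the critical points of $V$. Over the half-plane $\Re v>C$, the map $V$
is an unramified covering of degree $r$. So $\{\Re V>C\}$ has $r$ components, called valleys,
and $v=V(x)$ maps each of them biholomorphically onto the half-plane. Since $B$ separates the
tails of the $R_a$, each valley contains exactly one tail.

On an admissible arc $\Re V\geq\log|x|-O(1)$, so each end eventually stays in one valley. Far
out, $\Re V$ increases strictly along the ray of that valley, so we can slide the end onto the
ray along the segments $\Re v=\text{constant}$. On such a segment $|e^{-v}|$ is constant,
$|v|$ is largest at an endpoint, and $|x|^r$ is comparable to $|v|$. Hence every $x^ke^{-V}$
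stays uniformly bounded during the deformation, and the integral of $x^ke^{-V}dx$ over the
segment tends to $0$ as the segment recedes.

As $\CC$ is simply connected, an arc going from the valley of $R_a$ to that of $R_b$ is thus
homotopic to $R_b-R_a=\gamma_b-\gamma_a$, where $\gamma_0=0$, and has the same integrals. So
$\gamma_1,\dots,\gamma_d$ span $H_1$. They are independent, because the signed number of ends
in each valley is invariant under homotopy and additive under concatenation. \qed

\end{document}
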